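\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\op}{\operatorname{op}}
\newcommand{\QC}{\operatorname{QC}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\bR}{{\mathbf R}}
\newcommand{\bL}{{\mathbf L}}

\title[Lefschetz theorems by operators of finite rank]
{Lefschetz fixed point theorems for DG algebras and Fourier-Mukai
functors by operators of finite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
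We give an elementary proof of Lunts' Lefschetz formula for a smooth
and proper DG algebra. Each side of the formula is realized as the
supertrace of a chain map of finite rank, and the two supertraces turn
out to be the same finite sum. The formula for Fourier-Mukai functors
is a corollary.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Hopf's proof of the Lefschetz fixed point theorem has two steps. One
first deforms the given map to a simplicial one. Then one computes the
supertrace on chains instead of homology. In this paper we prove the
following theorem of Lunts \cite[Thm.~1.4]{Lu} (= Theorem \ref{LFP}) in
the same way.

\begin{theo}\label{intro-LFP}
Let $k$ be a field, $A$ a smooth and proper DG $k$-algebra, and $M$ a
perfect DG $A$-bimodule. Let $\Phi_M=-\otimes_AM$ be the corresponding
endofunctor of $\Perf A$. Then in $k$ one has
$$\sum_i(-1)^i\dim HH_i(M)=\sum_j(-1)^j\Tr HH_j(\Phi_M).$$
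\end{theo}

The argument is clearest when it is made symmetric. Let $N$ be a second
perfect bimodule and let $\varphi:N\otimes_AM\to M\otimes_AN$ be a
morphism. It has two partial traces: an operator $\tr_M\varphi$ on
$HH(N)$ and an operator $\tr_N\varphi$ on $HH(M)$. We prove the following
statement (= Theorem \ref{reciprocity}).

\begin{theo}\label{intro-reciprocity}
If $A$ is proper, then $\tr_M\varphi$ and $\tr_N\varphi$ have the same
supertrace.
\end{theo}

Properness allows us to deform $\varphi$ so that both partial traces have
finite rank on chains. Each supertrace is then found by one substitution,
and the two answers agree term by term. When $N$ is the bar resolution of
$A$ and $\varphi$ is the obvious map, the partial traces are $HH(\Phi_M)$
and the identity of $HH(M)$. This gives Theorem \ref{intro-LFP}.

Let us compare this with the earlier proofs. Lunts, following Shklyarov
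\cite{Shk}, expresses $HH(\Phi_M)$ through the Euler class of $M$ and a
nondegenerate pairing on Hochschild homology. The shortest proof known to
us is that of Cisinski and Tabuada \cite{CT}: $A$ is a rigid
noncommutative motive, $HH$ is a symmetric monoidal functor on motives,
and such functors preserve traces. Petit \cite{Pe} gives an axiomatic
version of Lunts' argument. These proofs rest on the K\"unneth
isomorphism for Hochschild homology and on its compatibility with
functors, associativity and symmetry. Our proof of Theorem
\ref{intro-LFP} needs no K\"unneth isomorphism, Euler class, pairing or
category of motives. It uses the three elementary facts of Section
\ref{facts}, and Keller's Morita invariance theorem, which is already
needed to define $HH(\Phi_M)$.

The idea of passing through a symmetric statement is not ours. For smooth
and proper $A$, Theorem \ref{intro-reciprocity} is a form of Polishchuk's
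Lefschetz reciprocity \cite{Po}, which he proves with the K\"unneth
isomorphism and canonical pairings. It was generalized by Ben-Zvi and
Nadler \cite{BN1}, using Morse theory on the torus, and by Campbell and
Ponto \cite{CP}, using monoidal bicategories. Our formulation follows
\cite{CP}, and both \cite{Po} and \cite{CP} deduce Lunts' theorem from
reciprocity. Partial traces are the bicategorical traces of Ponto and
Shulman \cite{PS}. That $HH(\Phi_M)$ is such a trace is known
\cite[Appendix]{PV}, \cite{CP}; we include a short proof. What appears to
be new is the finite rank computation in Section
\ref{proof-reciprocity}, which replaces the main argument of those
papers.

The paper is divided into two parts. The first contains the complete
proof of Theorems \ref{intro-LFP} and \ref{intro-reciprocity}. In the
second we deduce the geometric version \cite[Thm.~1.1]{Lu}
(= Theorem \ref{LFP-geometric}).

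\begin{theo}
Let $X$ be a smooth projective variety over a field $k$, and let $\Phi_E$
be the Fourier-Mukai functor with kernel $E\in D^b(X\times X)$. Then in
$k$ one has
$$\sum_i(-1)^i\dim HH_i(E)=\sum_j(-1)^j\Tr HH_j(\Phi_E).$$
\end{theo}

The second part is only a translation. As in \cite{CT}, it relies on the
known dictionary between kernels and bimodules.

\part{Lefschetz theorem for DG algebras}

\section{Hochschild homology and partial traces}

\subsection{Conventions}
We work over a field $k$ and write $\otimes$ for $\otimes_k$. Modules are
right DG modules unless we say otherwise. Morphisms are closed of degree
zero, and $\simeq$ between morphisms denotes homotopy. For a DG algebra
$R$, the DG category $\Perf R$ consists of the h-projective modules which,
in the homotopy category, are obtained from $R$ by shifts, cones and
direct summands. We call them perfect.

Fix a DG algebra $A$ and put $A^e=A^{\op}\otimes A$. Bimodules are DG
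$A^e$-modules. The algebra $A$ is {\it proper} if $\dim H(A)<\infty$, and
{\it smooth} if the bimodule $A$ is quasi-isomorphic to a perfect one.
We put
$$XY=X\otimes_AY,\qquad
Z_\natural=Z/\langle az-za\rangle=Z\otimes_{A^e}A .$$
These tensor products are not derived. The class of $z$ in $Z_\natural$
is denoted by $[z]$.

Formulas are written as if all elements were even. Each formula stands
for a composition of multiplications, module actions, evaluations
$\Hom(V,W)\otimes V\to W$ and permutations of tensor factors. So it is
compatible with the differentials, and the omitted sign is the Koszul
sign of the resulting permutation of symbols. The supertrace $\str$ of an
operator of finite rank obeys the same rule: the operator
$x\mapsto v\,\xi(x)$ has supertrace $(-1)^{\deg v\deg\xi}\xi(v)$.

\subsection{Three standard facts}\label{facts}
For the first two see \cite{Ke1}.

\medskip

\noindent{\bf (A)} {\it If $K$ is h-projective, then $\Hom(K,-)$
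preserves quasi-isomorphisms.} Thus a morphism $K\to Z$ lifts up to
homotopy along any quasi-isomorphism $Y\to Z$, and the lift is unique up
to homotopy. The same holds for bimodules over a DG category.

\medskip

\noindent{\bf (B)} {\it Consider a morphism between two DG functors from
$\Perf R$, or its opposite, to complexes. If it is a quasi-isomorphism at
$R$, then it is one at every object.} Indeed, DG functors respect shifts,
cones and homotopy direct summands.

The same reduction to the free module shows that, for proper $A$, a
perfect bimodule $M$ is perfect as a left and as a right module, and that
$\dim H(M_\natural)<\infty$.

\medskip

\noindent{\bf (C)} {\it If $f$ is a chain endomorphism of finite rank of
a complex $V$, then $\str H(f)=\str f$.} Indeed, write $f=ig$, where $i$
is the inclusion of the finite dimensional subcomplex $f(V)$. Then
$\str H(ig)=\str H(gi)=\str(gi)=\str f$. The middle equality is the Hopf
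trace formula for $f(V)$.

\subsection{Hochschild homology}
For a perfect bimodule $M$ one has $HH_i(M)=H^{-i}(M_\natural)$.

Let $\cA=\Perf A$; as usual we tacitly replace it by a sufficiently large
small full subcategory. The bar resolution of $\cA$ is the $\cA$-bimodule
$$B(X,Y)=\bigoplus_{X_0,\dots,X_n}\Hom(X_n,Y)\otimes
\Hom(X_{n-1},X_n)[1]\otimes\dots\otimes\Hom(X_0,X_1)[1]\otimes\Hom(X,X_0).$$
It is h-projective, and composition gives a quasi-isomorphism
$B\to\Hom(-,-)$. The Hochschild complex $C(\cA)$ is the quotient of
$\bigoplus_XB(X,X)$ by the relations $fb=bf$, where $b\in B(X,Y)$ and
$f\in\Hom(Y,X)$. DG functors act on bar resolutions and hence on
Hochschild complexes.

For the category with one object $A$ this construction gives the bar
resolution $\epsilon:P\to A$ and the Hochschild complex $C(A)=P_\natural$,
whose cohomology is $HH(A)$. By Keller's theorem \cite{Ke2}, the embedding
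$\iota:A\to\cA$ induces a quasi-isomorphism $C(A)\to C(\cA)$. If $A$ is
proper and $M$ is a perfect bimodule, then $\Phi_M=-\otimes_AM$ preserves
$\cA$, and by definition
$$HH(\Phi_M)=H(C(\iota))^{-1}\circ H(C(\Phi_M\,\iota)):HH(A)\to HH(A).$$

\subsection{Partial traces}
Let $A$ be proper and let $M,N$ be perfect bimodules. Consider the
bimodules of right linear and left linear forms
$$M^\vee=\Hom_A(M,A),\qquad {}^\vee\!N=\Hom_{A^{\op}}(N,A),$$
with $(a\xi b)(x)=a\xi(bx)$ and $(a\eta b)(y)=\eta(ya)b$. By (B), for
every bimodule $Z$ the evaluation maps
\begin{equation}\label{evaluation}
ZM^\vee\to\Hom_A(M,Z),\qquad {}^\vee\!NZ\to\Hom_{A^{\op}}(N,Z)
\end{equation}
are quasi-isomorphisms. We also have the contractions
\begin{align*}
c&:(MNM^\vee)_\natural\to N_\natural, &
[m\otimes n\otimes\xi]&\mapsto[n\,\xi(m)],\\
c'&:({}^\vee\!NMN)_\natural\to M_\natural, &
[\eta\otimes m\otimes n]&\mapsto[\eta(n)\,m].
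\end{align*}

A morphism of bimodules $\varphi:NM\to MN$ can be viewed as a morphism
$N\to\Hom_A(M,MN)$, and also as a morphism $M\to\Hom_{A^{\op}}(N,MN)$. By
(A) these two morphisms lift along \eqref{evaluation} to
$$u:N\to MNM^\vee,\qquad v:M\to{}^\vee\!NMN .$$
We call $u$ a {\rm right lift} and $v$ a {\rm left lift} of $\varphi$.

\begin{defi}
The partial traces of $\varphi$ are the operators
$$\tr_M\varphi=H(c\,u_\natural)\ \text{ on } H(N_\natural),\qquad
\tr_N\varphi=H(c'v_\natural)\ \text{ on } H(M_\natural).$$
\end{defi}

By the uniqueness in (A), they depend only on the homotopy class of
$\varphi$.

\section{Main theorems}

\subsection{Statements}

\begin{theo}\label{reciprocity}
Let $A$ be a proper DG algebra, $M$ and $N$ perfect bimodules, and
$\varphi:NM\to MN$ a morphism. Then
$\str(\tr_M\varphi)=\str(\tr_N\varphi)$.
\end{theo}

\begin{theo}\label{LFP}
Let $A$ be a smooth and proper DG algebra and $M$ a perfect bimodule.
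Then
$$\sum_i(-1)^i\dim HH_i(M)=\sum_j(-1)^j\Tr HH_j(\Phi_M).$$
\end{theo}

\subsection{Proof of Theorem \ref{reciprocity}}\label{proof-reciprocity}
Put $M^!=\Hom_{A^e}(M,A\otimes A)$. For $\mu\in M^!$ we write
$\mu(x)=\mu'(x)\otimes\mu''(x)$, omitting the finite sum, so that
$$\mu(axb)=a\mu'(x)\otimes\mu''(x)b.$$
We make $M^!$ a bimodule by $(a\mu b)(x)=\mu'(x)b\otimes a\mu''(x)$, and
define $N^!$ in the same way. We make $A^*=\Hom_k(A,k)$ a bimodule by
$(a\lambda b)(x)=\lambda(bxa)$.

\medskip

\noindent{Step 1. \it Deforming $\varphi$.}
For any bimodule $Z$ define a chain map
\begin{gather*}
\Theta:(ZM^!A^*N^!)_\natural\longrightarrow\Hom_{A^e}(NM,Z),\\
\Theta[z\otimes\mu\otimes\lambda\otimes\nu](y\otimes x)=
\lambda\big(\nu''(y)\mu'(x)\big)\cdot\nu'(y)\,z\,\mu''(x).
\end{gather*}
It is a quasi-isomorphism. Indeed, for fixed $Z$ it is a morphism of DG
functors in $M$ and in $N$, so by (B) we may assume $M=N=A\otimes A$. Then
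$M^!$ and $N^!$ are free on the identity map, and $\Theta$ is the natural
map
$$Z\otimes A^*\to\Hom_k(A,Z).$$
This is a quasi-isomorphism, because the complex $A$ is homotopy
equivalent to the finite dimensional space $H(A)$.

Now take $Z=MN$. After replacing $\varphi$ by a homotopic morphism we may
assume that $\varphi=\Theta(t)$, where $t$ is a cycle of degree zero.
Write it as a finite sum
$$t=\sum[m\otimes n\otimes\mu\otimes\lambda\otimes\nu].$$
The formula for $\Theta$ provides a right lift and a left lift of
$\varphi$:
\begin{align*}
u(y)&=\sum\nu'(y)m\otimes n\otimes
\Big(x\mapsto\lambda\big(\nu''(y)\mu'(x)\big)\,\mu''(x)\Big),\\
v(x)&=\sum\Big(y\mapsto\lambda\big(\nu''(y)\mu'(x)\big)\,\nu'(y)\Big)
\otimes m\otimes n\mu''(x).
\end{align*}
Like $\Theta$, these two expressions are balanced over $A$ and define
chain maps on the complex $(MNM^!A^*N^!)_\natural$. Hence $u$ and $v$ are
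closed of degree zero.

\medskip

\noindent{Step 2. \it Computing the supertraces.}
For each term of $t$ write
$$\mu(m)=a'\otimes a'',\qquad \nu(n)=b'\otimes b'',$$
again omitting finite sums. Applying the contractions $c$ and $c'$ we get
\begin{align*}
c\,u_\natural[y]&=\sum\lambda\big(\nu''(y)\,\nu'(y)\,a'\big)\cdot[na''],\\
c'v_\natural[x]&=\sum\lambda\big(b''\,\mu''(x)\,\mu'(x)\big)\cdot[b'm].
\end{align*}
The coefficients are well defined linear forms on $N_\natural$ and
$M_\natural$. So both operators are finite sums of operators of rank at
most one. To find their supertraces we substitute $y=na''$ in the first
coefficient and $x=b'm$ in the second. Since
$$\nu(na'')=b'\otimes b''a'',\qquad \mu(b'm)=b'a'\otimes a'',$$
we obtain
$$\str(c\,u_\natural)=\sum\lambda(b''a''b'a')=\str(c'v_\natural).$$
The omitted signs agree as well. On both sides the sign of a term is the
Koszul sign of $(m,n,\mu,\lambda,\nu)\to(\lambda,\nu,n,\mu,m)$ times that
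of $(b',b'',a',a'')\to(b'',a'',b',a')$. The theorem now follows from
(C). \qed

\subsection{Proof of Theorem \ref{LFP}}\label{proof-LFP}
Since $A$ is smooth, its bar resolution $P$ is a perfect bimodule. We will
apply Theorem \ref{reciprocity} with $N=P$. It suffices to find
$\varphi:PM\to MP$ with
$$\tr_M\varphi=HH(\Phi_M),\qquad \tr_P\varphi=\id_{HH(M)}.$$

\medskip

\noindent{Step 1. \it The first partial trace.}
Consider the $\cA$-bimodule $Q(X,Y)=YPX^\vee$ and the morphism
$$\pi:Q(X,Y)\to\Hom_A(X,Y),\qquad
y\otimes p\otimes\xi\mapsto y\,\epsilon(p)\,\xi(-).$$
For $X=Y=A$ it is $\epsilon$, so it is a quasi-isomorphism by (B). By (A)
the augmentation of $B$ lifts along $\pi$ to a morphism $r:B\to Q$. The
contractions $Q(X,X)\to P_\natural$, given by
$y\otimes p\otimes\xi\mapsto[p\,\xi(y)]$, take the same value on $fq$ and
$qf$ for $q\in Q(X,Y)$ and $f\in\Hom(Y,X)$. Composing them with $r$ we
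therefore get a chain map
$$\rho:C(\cA)\to P_\natural .$$

Let $Z$ be one of the bimodules $A$, $M$. The functor $\Phi_Z\,\iota$
induces a morphism of $A$-bimodules $P\to B(Z,Z)$. Let
$u_Z:P\to ZPZ^\vee$ be its composition with $r$. By construction
\begin{equation}\label{rho}
\rho\circ C(\Phi_Z\,\iota)=c\circ(u_Z)_\natural,\qquad
\pi u_Z\simeq\big(p\mapsto\epsilon(p)\cdot\id_Z\big).
\end{equation}

For $Z=A$ the second relation reads $\epsilon u_A\simeq\epsilon$, so
$u_A\simeq\id_P$ by (A). The first relation then shows that $H(\rho)$ is
inverse to $H(C(\iota))$. For $Z=M$ it therefore gives
\begin{equation}\label{formula}
HH(\Phi_M)=H\big(c\circ(u_M)_\natural\big).
\end{equation}
Define $\varphi:PM\to MP$ to be the morphism which corresponds to the
composition $P\stackrel{u_M}{\longrightarrow}MPM^\vee\to\Hom_A(M,MP)$.
Then $u_M$ is a right lift of $\varphi$, and \eqref{formula} says that
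$\tr_M\varphi=HH(\Phi_M)$.

\medskip

\noindent{Step 2. \it The second partial trace.}
The map $1\otimes\epsilon:MP\to M$ is a quasi-isomorphism by (B). By (A)
there is a morphism $s:M\to MP$ with $(1\otimes\epsilon)s\simeq\id_M$. The
second relation in \eqref{rho} says that
$(1\otimes\epsilon)\varphi\simeq\epsilon\otimes1$. The bimodule $PM$ is
h-projective, since $\Hom_{A^e}(PM,-)=\Hom_{A^e}(P,\Hom_A(M,-))$. So the
uniqueness in (A) gives
$$\varphi\simeq s\circ(\epsilon\otimes1).$$
The element $\epsilon\in{}^\vee\!P$ commutes with $A$. Hence
$v(x)=\epsilon\otimes s(x)$ is a morphism of bimodules
$M\to{}^\vee\!PMP$, and it is a left lift of $\varphi$. Finally
$$c'v_\natural=\big((1\otimes\epsilon)s\big)_\natural\simeq\id .$$
Thus $\tr_P\varphi$ is the identity of $HH(M)$, whose supertrace is
$\sum_i(-1)^i\dim HH_i(M)$. \qed

\part{Lefschetz theorem for Fourier-Mukai functors}

\section{Hochschild homology of a variety}

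Let $X$ be a smooth projective variety of dimension $n$ over $k$. In this
part all functors on sheaves are derived. Let $q,p:X\times X\to X$ be the
two projections, so that $\Phi_E=p_*(E\otimes q^*(-))$. Let $\Delta$ be
the diagonal embedding, $K\circ L$ the kernel of $\Phi_K\Phi_L$, and $K^t$
the transpose of $K$. Put
$$\tau(K)=\bR\Gamma(X,\Delta^*K),\qquad HH_i(K)=H^{-i}\tau(K),\qquad
HH(X)=HH(\cO_\Delta).$$
Base change gives the cyclic isomorphism
$$\tau(K\circ L)\cong\bR\Gamma(X\times X,K^t\otimes L)\cong\tau(L\circ K).$$

In \cite{Lu} the operator $HH(\Phi_E)$ is taken from C\u{a}ld\u{a}raru
\cite[Sections 3--5]{Cal}. We recall its definition. The right and left
adjoints of $\Phi_E$ have the kernels
$$E^R=(E^\vee\otimes q^*\omega_X[n])^t,\qquad
E^L=(E^\vee\otimes p^*\omega_X[n])^t,$$
where $E^\vee$ is the derived dual of $E$. The counits
$e_R:E\circ E^R\to\cO_\Delta$ and $e_L:E^L\circ E\to\cO_\Delta$ correspond,
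under the adjunction between $\Delta^*$ and $\Delta_*$, to the maps
$$p_*(E\otimes E^\vee\otimes q^*\omega_X[n])\to\cO_X,\qquad
q_*(E\otimes E^\vee\otimes p^*\omega_X[n])\to\cO_X$$
given by evaluation followed by the Grothendieck trace (cf.\ \cite{AL}).
Let $\eta:\cO_\Delta\to E^R\circ E$ be the unit.

Put $S=\Delta_*\omega_X[n]$, and let
$\int:H^0\tau(S)\to H^n(X,\omega_X)\to k$ be the natural functional. Serre
duality identifies $HH_i(X)^*$ with $\Hom(\cO_\Delta,S[i])$ by
$\sigma(w)=\int\tau(\sigma)w$. By definition, the transpose of
$HH_i(\Phi_E)$ sends $\sigma$ to the composition
$$\cO_\Delta\stackrel{\eta}{\longrightarrow}E^R\circ E
\stackrel{\sigma}{\longrightarrow}E^R\circ S\circ E[i]
=S\circ E^L\circ E[i]\stackrel{e_L}{\longrightarrow}S[i].$$

\begin{lemma}\label{comparison}
The operator $HH(\Phi_E)$ is induced by the composition
$$g_E:\ \tau(\cO_\Delta)\stackrel{\eta}{\longrightarrow}\tau(E^R\circ E)
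\cong\tau(E\circ E^R)\stackrel{e_R}{\longrightarrow}\tau(\cO_\Delta).$$
\end{lemma}

\begin{proof}
Fix $w\in HH_i(X)$ and $\sigma:\cO_\Delta\to S[i]$. Applying $\eta$ and
then $\sigma$ to $w$ we get a class
$$z\in H^0\tau(E^R\circ S\circ E)=
H^0(X\times X,E\otimes E^\vee\otimes\omega_{X\times X}[2n]).$$
By definition $\sigma(HH(\Phi_E)w)=\int\tau(S\circ e_L)z$. By naturality
of the cyclic isomorphism $\sigma(g_Ew)=\int\tau(S\circ e_R)z$, where $z$
is now viewed in $H^0\tau(S\circ E\circ E^R)$.

To compute either number one applies the evaluation
$E\otimes E^\vee\to\cO$ to $z$ and then takes the traces along the two
factors of $X\times X$. Only the order of the factors differs. By
transitivity of the Grothendieck trace, the two numbers agree up to a sign
which does not depend on $E$. For $E=\cO_\Delta$ both operators are the
identity, so they agree for all $E$.
\end{proof}

\section{The geometric theorem}

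\begin{theo}\label{LFP-geometric}
For every $E\in D^b(X\times X)$ one has
$$\sum_i(-1)^i\dim HH_i(E)=\sum_j(-1)^j\Tr HH_j(\Phi_E).$$
\end{theo}

\begin{proof}
Let $\QC(X)$ be the DG derived category of quasi-coherent sheaves on $X$.
We use the following results.

\begin{itemize}
\item[(i)] $\QC(X)$ has a compact generator $G$, and so is equivalent to
the DG derived category of modules over $A=\bR\End(G)$
\cite[Section 3.1]{BV}.

\item[(ii)] The assignment $K\mapsto\Phi_K$ identifies $\QC(X\times X)$
with the category of colimit preserving endofunctors of $\QC(X)$.
Moreover $\QC(X)$ is self-dual, with coevaluation $\cO_\Delta$ and
evaluation $\tau$ \cite[Thm.~1.2, Cor.~4.8]{BFN}.

\item[(iii)] Colimit preserving endofunctors of $A$-modules are given by
bimodules \cite{To}. The category of $A$-modules is dual to that of
$A^{\op}$-modules, with coevaluation $A$ and evaluation
$-\stackrel{\bL}{\otimes}_{A^e}A$ \cite[Section 2]{BN1}.
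\end{itemize}

We obtain an equivalence $K\mapsto M_K$ between kernels and bimodules,
which takes convolution to the derived tensor product and $\cO_\Delta$ to
$A$. On compact objects it matches $D^b(X\times X)$ with perfect
bimodules. In particular $A$ is smooth. It is proper because $X$ is
projective.

By (ii) and (iii), the complexes $\tau(K)$ and
$M_K\stackrel{\bL}{\otimes}_{A^e}A$ both compute the categorical trace of
$\Phi_K$, using two duality data for the same category. Duality data are
unique up to canonical isomorphism. Hence the two complexes are naturally
isomorphic, compatibly with the cyclic isomorphisms (cf.\
\cite[Section 2]{BN2}).

Represent $M_E$ by a perfect bimodule $M$. Then $HH_i(E)\cong HH_i(M)$ and
$HH(X)\cong HH(A)$. The kernel $E^R$ corresponds to $M^\vee$. In the
notation of Section \ref{proof-LFP}, the morphism $u_M$ represents the
unit $A\to\End_A(M)\simeq MM^\vee$ by \eqref{rho}. The contraction $c$ is
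the cyclic permutation followed by the counit $M^\vee M\to A$. Thus $g_E$
corresponds to $c\circ(u_M)_\natural$. By Lemma \ref{comparison} and
\eqref{formula}, the operator $HH(\Phi_E)$ corresponds to $HH(\Phi_M)$,
and Theorem \ref{LFP} applies.
\end{proof}

\end{document}
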